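# Many infinite clusters in percolation with constant freezing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In percolation with constant freezing (PCF), edges open at rate 1 and every cluster freezes at rate $\alpha$. Mottram predicted that for small $\alpha$ the process on $\mathbb Z^d$ has infinite clusters, that it can have several when $d\ge3$, and that its finite clusters have an algebraic tail. We prove versions of all three predictions, in every dimension, once an arbitrarily sparse random set of long edges is added to the lattice. Throughout the super-critical phase the number of infinite clusters is unbounded and the finite clusters have infinite second moment. We do not prove that infinite clusters exist on the nearest-neighbour lattice, but we show that there too they force a heavy tail. We also give finite graphs on which monotonicity in $\alpha$ and the FKG inequality fail.

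**AMS Subject Classification:** Primary: 60K35; Secondary: 82C43.

## 1 Introduction

Fix $\alpha>0$ and a graph $\mathbf G$. All edges start closed, and each tries to open after an exponential time of rate 1. Every cluster, whatever its size, freezes at rate $\alpha$, and an edge with a frozen endpoint can no longer open. Ben-Naim and Krapivsky [2] studied this process in the mean field using rate equations. They found a succession of giant clusters, each forming after the previous one has frozen.

Mottram [8] named the process *percolation with constant freezing* (*PCF*), constructed it on amenable vertex transitive graphs, and solved it on trees. For $\mathbb Z^d$ and small $\alpha$ he predicted that

- infinite clusters form [8, Conjecture 1.2];
- when $d\geq3$ there are two or more with positive probability [8, Conjecture 1.5];
- the finite clusters have an algebraic tail [8, Hypothesis 5.1].

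We study these predictions on long-range lattices. Let $p:\mathbb Z^d\setminus\{0\}\to[0,1]$ be symmetric, with $\Delta=\sum_xp(x)\in(0,\infty)$. The graph $\mathbf G$ has vertex set $\mathbb Z^d$ and contains each pair $e=xy$ independently with probability $p(e)=p(x-y)$. Our main hypothesis is that
$$p(x)\ge c\,L^{\sigma}(L+\|x\|_\infty)^{-d-\sigma}\qquad\text{for all }x\neq0, \tag{1.1}$$
for some $c>0$, some $0<\sigma<d$ and some integer $L\ge1$. The parameter $L$ matters only in Theorem 1.2.

The basic example is the usual lattice together with longer edges present with probability $\varepsilon\|x\|_\infty^{-d-\sigma}$, where $\varepsilon>0$ is as small as we like. When $d\ge3$ we may take $\sigma>2$, so that $p$ has finite variance.

### 1.1 Infinite clusters

**Theorem 1.1.** *Let $d\ge1$. Assume (1.1), and that $\mathbf G$ has an infinite component. Then there are $\alpha_0>0$ and an open set $\mathcal A$, with $(0,\alpha_0)\subseteq\mathcal A\subseteq(0,\Delta-1)$, such that the following hold.*

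*(a) If $\alpha\notin\mathcal A$, then all clusters in the final configuration are almost surely finite.*

*(b) If $\alpha\in\mathcal A$, then there is $t_c\in(0,\infty)$ such that almost surely there is no infinite cluster at time $t_c$, and there is at least one at every later time.*

*(c) If $\alpha\in\mathcal A$, then for every $t>t_c$ and every $k\ge1$ there is a positive probability that exactly $k$ infinite clusters have frozen by time $t$. Each of them has positive density.*

*The same statements hold conditionally on almost every $\mathbf G$.*

Mottram asks whether the maximum number of infinite clusters is controlled by $\alpha$. On these graphs it is not: if one infinite cluster is possible, then so are arbitrarily many. By contrast, Bernoulli percolation on $\mathbf G$ has at most one [5].

When the edges are spread out, the phase boundary approaches the value found on trees in [8].

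**Theorem 1.2.** *Fix $d\geq1$, $0<\sigma<d$ and $\Delta>1$. For large $L$, let $p(x)$ be proportional to $(L+\|x\|_\infty)^{-d-\sigma}$ with total mass $\Delta$. Then each $\alpha\in(0,\Delta-1)$ lies in $\mathcal A$ for all sufficiently large $L$.*

### 1.2 Finite clusters

The next result shows that heavy tails appear without any tuning of $\alpha$, which is the sense in which PCF is self organised critical. Write $C$ for the cluster of the origin in the final configuration.

**Theorem 1.3.** *(a) Let $p$ be arbitrary; in particular $\mathbf G$ may be the nearest-neighbour lattice. If infinite clusters form with positive probability, then*
$$\mathbb E\big[|C|^2;\,|C|<\infty\big]=\infty .$$

*(b) Assume (1.1) and put $\kappa=(d-\sigma)/(6d+\sigma)$. There is a constant $M$ such that for all $\alpha>0$ and $n\ge2$,*
$$\mathbb P(n\le|C|<\infty)\le M n^{-\kappa}\log n .$$

Thus if $\mathbb P(|C|=k)\asymp k^{-\delta}$ in the super-critical phase, as [8] predicts, then $\delta\le3$.

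### 1.3 Monotonicity

Let $\mu_{\mathbf H,\alpha}$ be the law of the final edge configuration on a finite graph $\mathbf H$. It is asked in [8, Section 1.4] whether this law is stochastically decreasing in $\alpha$, and whether it satisfies the FKG inequality.

**Proposition 1.4.** *There are a finite simple graph $\mathbf H$, rates $\alpha<\beta$ and an increasing event $O$ with $\mu_{\mathbf H,\alpha}(O)<\mu_{\mathbf H,\beta}(O)$. There is also a finite simple graph on which the FKG inequality fails.*

We therefore work without correlation inequalities, and use two estimates instead. Lemma 2.3 shows that a connection made with the help of a warm boundary survives the removal of that boundary with probability at least $e^{-\alpha t}$, however long it is. Proposition 3.1 bounds the density of large finite warm clusters, however the earlier infinite clusters were frozen.

For independent long-range percolation with $\sigma<d$, continuity of the phase transition is due to Berger [3] and power-law bounds are due to Hutchcroft [7]. From [7] we take the idea of playing the number of distinct large clusters in a box against the long edges which could join them. A related count over geometric ranges of sizes is used by Wu and Yang [10]. Those proofs rely on independence, which we replace by a form of the trifurcation argument of Burton and Keane [4].

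### 1.4 Open problems

**The nearest-neighbour lattice.** The conjectures of [8] were made for $\mathbb Z^d$ without long edges, and we have not settled them there. The long edges are used in an essential way in Proposition 3.1. The existence of Aldous's frozen percolation [1] on $\mathbb Z^d$, $d\ge3$, is likewise open; see [9].

**The phase diagram.** We do not know that $\mathcal A$ is an interval. Proposition 1.4 shows that this cannot follow from a monotonicity valid on all graphs.

**The exponent.** On trees the super-critical exponent is $\delta=2$. We expect that Theorem 1.3(a) holds with the first moment in place of the second.

## 2 Constructing PCF

We follow the construction of [8, Section 2]. Three processes appear.

| Process | Symbol | Clusters which ignore the clocks |
|---|---|---|
| warm PCF in a finite set $\Lambda$ | $\zeta^\Lambda$ | those meeting $\Lambda^c$; they never freeze |
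| warm PCF | $\zeta$ | infinite ones; they never freeze |
| PCF with freezing times $\mathcal T$ | $\eta^{\mathcal T}$ | infinite ones; they freeze at the times in $\mathcal T$ |

All three are built from the following independent variables.

- Each pair $e$ has an *edge time* $X_e\in(0,\infty]$, with density $p(e)e^{-t}$ on $(0,\infty)$. The graph $\mathbf G$ consists of the pairs with $X_e<\infty$, and is almost surely locally finite.
- Each vertex has a Poisson *clock* of rate $\alpha$ and a uniform *priority* in $[0,1]$. The *leader* of a finite cluster is its vertex of highest priority.

In [8] the priorities are fixed and each clock rings only once. On finite sets the two versions give the same Markov chain. We ignore the null event that two of the times involved coincide.

An *evolution* assigns to each vertex a freezing time in $(0,\infty]$, before which the vertex is *warm*. An edge $e$ is open from time $X_e$ onwards if both its ends are warm at time $X_e$, and otherwise it is never open. An evolution is *admissible* if the two ends of an open edge always freeze together, and a finite warm cluster freezes when, and only when, the clock of its leader rings. We write $C_t$ for the cluster of the origin at time $t$.

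### 2.1 The warm PCF process

For finite $\Lambda\subseteq\mathbb Z^d$, call a cluster *interior* if it is contained in $\Lambda$, and use the same word for its vertices. In $\zeta^\Lambda$ an interior cluster freezes when the clock of its leader rings, and other clusters never freeze. This defines $\zeta^\Lambda$, since only finitely many events involve $\Lambda$ in any bounded time interval. The following comparison is [8, Lemmas 2.7 and 2.8].

**Lemma 2.1 (Comparison).** *Let $\eta$ be an admissible evolution, or let $\eta=\zeta^{\Lambda'}$ with $\Lambda'\supseteq\Lambda$. At every time, each interior cluster of $\zeta^\Lambda$ is a cluster of $\eta$, and is warm in $\eta$ if and only if it is warm in $\zeta^\Lambda$. In particular every edge open in $\eta$ is open in $\zeta^\Lambda$.*

*Proof.* We use induction over the events involving $\Lambda$. A ring in an interior cluster, or an edge time with both ends interior, has the same effect in the two processes. An edge meeting a frozen interior cluster opens in neither. An edge joining a warm interior cluster to a non-interior vertex opens in $\zeta^\Lambda$, and that cluster ceases to be interior. The last claim follows because a vertex frozen in $\zeta^\Lambda$ is frozen in $\eta$. $\square$

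By the lemma, the freezing time of each vertex in $\zeta^\Lambda$ is eventually constant as $\Lambda\uparrow\mathbb Z^d$. The limit is $\zeta$. A finite cluster of $\zeta_t$ is an interior cluster of $\zeta^\Lambda_t$ for all large $\Lambda$, and an interior cluster of any $\zeta_t^\Lambda$ is a cluster of $\zeta_t$. Hence $\zeta$ is admissible and its infinite clusters never freeze. Put
$$\theta(t)=\mathbb P(|C_t|=\infty\text{ in }\zeta),\qquad t_c=\inf\{t:\theta(t)>0\}.$$
Since $\mathbb P(X_e\le t)\le tp(e)$, path counting gives $t_c\ge1/\Delta$.

Now let $\mathcal T=\{t_1<t_2<\dots\}$ be a locally finite set of times. To define $\eta^{\mathcal T}$, run $\zeta$ until $t_1$ and freeze all its infinite clusters. Then repeat the construction of $\zeta$ on the vertices which are still warm, starting from the current configuration. Freeze the warm infinite clusters at $t_2$, and so on.

The evolution $\eta^{\mathcal T}$ is admissible. It is an equivariant function of the independent variables, and so it is translation invariant and ergodic. Let $\theta^{\mathcal T}(t)$ be the probability that the origin lies in a *warm* infinite cluster of $\eta^{\mathcal T}_t$.

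As in [8], *infinite volume PCF* is $\eta^{\mathcal T}$ with $\mathcal T$ an independent Poisson process of rate $\alpha$. Every warm cluster then freezes at rate $\alpha$. Under (1.1), Proposition 4.1 shows that two infinite clusters never freeze together.

By Lemma 2.1, PCF agrees with $\zeta$ before time $t_c$. Since every vertex freezes at a finite time, all final clusters are finite if $t_c=\infty$.

### 2.2 Inserting edges

Changing one edge time can in general have a large effect. The following changes do not.

**Lemma 2.2 (Insertion).** *Fix $\mathcal T$ and $t$. Neither of the following operations alters which vertices of $\eta^{\mathcal T}$ are warm at any time up to $t$.*

*(a) Decreasing the edge times of some pairs inside $F$, where $F$ is a finite union of finite warm clusters of $\eta_t^{\mathcal T}$.*

*(b) Moving $X_{xy}$ from $(t,\infty]$ into $(r,t]$, where $(r,t]\cap\mathcal T=\emptyset$ and $x,y$ lie in warm infinite clusters at time $r$.*

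*Proof.* (a) First consider a process $\zeta^\Lambda$ in which $F$ is a union of warm interior clusters at time $t$. We show by induction over the events that, after the change, nothing is altered outside $F$, the vertices of $F$ are warm, and the clusters in $F$ are unions of the original ones.

An edge leaving $F$ with edge time at most $t$ had a frozen outer end at that time, so it still fails to open. The leader of a new cluster in $F$ also leads its original cluster at the same moment. Its clock therefore does not ring, since otherwise the original cluster would have frozen. This completes the induction.

In each stage of the construction of $\eta^{\mathcal T}$, the set $F$ is a union of warm interior clusters for all large $\Lambda$. So we may apply this argument to the stages in turn.

(b) Nothing changes up to time $r$. In each finite volume approximation of the current stage, $x$ and $y$ are non-interior from time $r$ onwards, so the edge between them has no effect on freezing. $\square$

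### 2.3 Removing the warm boundary

In $\zeta^\Lambda$ we give each non-interior vertex a *root*. A vertex outside $\Lambda$ is its own root. When an interior cluster is joined by an edge to a non-interior vertex $z$, all its vertices receive the root of $z$. Roots never change afterwards.

Let $s_v\in[0,\infty]$ be the time at which $v$ receives a root. Let $\mathcal G_\Lambda$ be generated by all the edge times, all the priorities, and the rings of each $v$ up to time $s_v$. Then $\zeta^\Lambda$ and the roots are $\mathcal G_\Lambda$-measurable. So is $\zeta^A$ for every $A\subseteq\Lambda$, because by Lemma 2.1 the vertex $v$ is non-interior in $\zeta^A$ from time $s_v$ onwards. We allow $\Lambda$ to depend on the edge times.

**Lemma 2.3 (Roots).** *Let $\eta$ be $\eta^{\mathcal T}$, or $\zeta^{\Lambda'}$ with $\Lambda'\supseteq\Lambda$, and let $y\notin\Lambda$.*

*(a) If $y$ is warm in $\eta_t$, then its cluster in $\eta_t$ contains every vertex which has root $y$ in $\zeta^\Lambda_t$.*

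*(b) Given $\mathcal G_\Lambda$, the probability that $y$ freezes in a finite cluster of $\eta$ by time $t$ is at most $1-e^{-\alpha t}$.*

*Proof.* (a) Suppose an interior cluster $D$ is joined at time $s\le t$ to a vertex $z$ with root $y$. By induction, $z$ then lies in the cluster of $y$ in $\eta$, and so it is warm. By Lemma 2.1, $D$ is a warm cluster of $\eta$ just before time $s$. Hence the edge opens in $\eta$ as well.

(b) Replace the rings of each $v$ after time $s_v$ by those of an independent clock. This does not change $\zeta^\Lambda$. It does not change the law of the variables either, since the $s_v$ are stopping times. So given $\mathcal G_\Lambda$, these later rings form independent Poisson processes of rate $\alpha$.

By Lemma 2.1, the cluster of $y$ in $\eta$ contains only vertices which already have a root. Its leader therefore uses only these later rings. As $\eta$ is adapted, $y$ freezes in a finite cluster at conditional rate at most $\alpha$. $\square$

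## 3 Large finite clusters are rare

**Proposition 3.1.** *Assume (1.1). There is $M_0=M_0(c,d,\sigma,\Delta)$ such that for all $\alpha$, $\mathcal T$, $t$ and $n\geq1$, the process $\eta^{\mathcal T}$ satisfies*
$$\mathbb P(0\text{ is warm at time }t,\ n\le|C_t|<\infty)\le M_0\,n^{-\kappa}.$$

If clusters of size about $n$ were common, then by inserting three long edges we could create many places at which three such clusters meet. But a cluster of size less than $8n$ has only boundedly many such places.

*Proof.* Put $t_0=1/(2\Delta)$. If $t\le t_0$ then path counting gives $\mathbb E|C_t|\le2$, which is enough. So let $t>t_0$.

Call a warm cluster of $\eta^{\mathcal T}_t$ *medium* if its size lies in $[n,2n)$, and use the same word for its vertices. Let $\rho$ be the probability that the origin is medium. It suffices to bound $\rho$ by a constant times $n^{-\kappa}$, since we can then sum over $n,2n,4n,\dots$. We may assume that $\rho>0$. Below, $c_1,c_2,M_1,M_2$ are positive constants depending only on $c,d,\sigma,\Delta$.

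**Step 1: special edges.** Tile $\mathbb Z^d$ by boxes of side
$$R=L\big\lceil(24n/\rho)^{1/d}\big\rceil .$$
By (1.1), every pair $e$ inside a box satisfies
$$\mathbb P(X_e\le t_0)\ge q:=(1-e^{-t_0})\,cL^\sigma(2R)^{-d-\sigma}.$$
For each such pair choose $u_e\le t_0$ with $\mathbb P(X_e\le u_e)=q$, and call $e$ *special* if $X_e\le u_e$. The probability that a given vertex meets a special edge is at most $\lambda:=qR^d$, and
$$\lambda\ge c_1(\rho/n)^{\sigma/d}. \tag{3.1}$$

Let $o$ be an independent uniform vertex of a fixed box. We use the mass transport principle: for any rule of sending mass between vertices which is invariant in law under $R\mathbb Z^d$, the expected mass sent by $o$ equals the expected mass it receives.

**Step 2: pieces.** Call a medium vertex *good* if its box contains at least $\rho R^d/2$ medium vertices. Then $\mathbb P(o\text{ is good})\ge\rho/2$.

A *piece* is a connected component of the graph of open edges which are not special. Let $g(x)$ be the number of good vertices in the piece of $x$.

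A piece of a medium cluster either contains an endpoint of a special edge or is the whole cluster. Let each good $x$ send out mass $1/g(x)$. In the first case the mass is shared equally among the endpoints of special edges in its piece, and in the second case among the whole cluster. Each piece sends total mass at most 1, so
$$\mathbb E\big[g(o)^{-1};\,o\text{ is good}\big]\le\lambda+1/n .$$
Hölder's inequality now gives
$$\mathbb E\big[g(o)^2;\,o\text{ is good}\big]\ge\frac{(\rho/2)^3}{(\lambda+1/n)^2}. \tag{3.2}$$

**Step 3: inserting three edges.** Call $(x_1,y_1,x_2,y_2,x_3,y_3)$ a *candidate* if

- $x_1,x_2,x_3$ are good vertices of the same piece, not necessarily distinct;
- each $y_i$ is a medium vertex in the box of $x_i$;
- the clusters of $x_1,y_1,y_2,y_3$ are distinct.

Given the $x_i$, choose the $y_i$ in turn. Each must avoid at most three medium clusters, and so fewer than $6n\le\rho R^d/4$ vertices. By (3.2), the expected number of candidates with $x_1=o$ is at least
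$$\Big(\frac{\rho R^d}{4}\Big)^3\frac{(\rho/2)^3}{(\lambda+1/n)^2}. \tag{3.3}$$

Call an open special edge *heavy* if removing it splits its cluster into two parts, each of size at least $n$. Call a tuple a *fork* if $x_1,x_2,x_3$ lie in one piece of a cluster with size in $[4n,8n)$, and $x_1y_1,x_2y_2,x_3y_3$ are distinct heavy edges.

Fix a tuple which can be a candidate, and resample its three edge times $X_{x_iy_i}$. With probability $q^3$, independently of the original variables, all three become special. If the tuple was a candidate then the old times exceeded $t$, because these pairs joined distinct warm clusters. By Lemma 2.2(a), the only change at time $t$ is that the three edges open. Hence the tuple becomes a fork, and
$$\mathbb P(\text{the tuple is a fork})\ge q^3\,\mathbb P(\text{the tuple is a candidate}). \tag{3.4}$$

**Step 4: counting forks.** Take a cluster of size less than $8n$ and contract all its edges which are not heavy. The result is a tree whose edges are the heavy edges. Each leaf accounts for at least $n$ vertices, so there are at most 7 leaves. Hence at most 5 nodes have degree three or more, and no degree exceeds 7.

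A fork is determined by a node and an ordered triple of edges at that node. So the cluster contains at most $5\cdot7\cdot6\cdot5=1050$ forks. By mass transport, the expected number of forks with $x_1=o$ is at most $1050/(4n)$.

Combining this with (3.3) and (3.4) gives
$$\lambda^3\rho^6\le M_1(\lambda+1/n)^2/n .$$
If $\lambda\ge1/n$ it follows that $\lambda\rho^6\le M_2/n$, where $M_2=\max(4M_1,1)$. If $\lambda<1/n$ the same bound is trivial. By (3.1) we obtain $c_2\,\rho^{6+\sigma/d}\le n^{-(1-\sigma/d)}$, which is the required bound on $\rho$. $\square$

## 4 Proofs of Theorems 1.1 and 1.2

We assume (1.1) throughout this section.

### 4.1 Uniqueness of the warm infinite cluster

**Proposition 4.1.** *For fixed $\mathcal T$ and $t\notin\mathcal T$, the configuration $\eta^{\mathcal T}_t$ almost surely has at most one warm infinite cluster.*

*Proof.* Almost surely no edge opens at time $t$ exactly. So if the origin lies in a warm infinite cluster at time $t$, it lies in a warm cluster of size at least $n$ at all slightly earlier times. Proposition 3.1 gives
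$$\theta^{\mathcal T}(t)\le\theta^{\mathcal T}(t-)+M_0n^{-\kappa}\qquad\text{for every }n.$$
Thus almost surely every vertex in a warm infinite cluster at time $t$ was already in one at some earlier time.

We can now argue as in [4, 5]. The number $N$ of warm infinite clusters is almost surely constant, by ergodicity. Suppose that $2\le N<\infty$. Then there are $x,y$ and $r<t$, with $(r,t]\cap\mathcal T=\emptyset$, such that with positive probability $x$ and $y$ lie in warm infinite clusters at time $r$ and are not connected at time $t$. Since $p(x-y)>0$, Lemma 2.2(b) shows that $N-1$ clusters also occur with positive probability. This is a contradiction.

If $N=\infty$, we join one vertex $x$ of a warm infinite cluster to two other such clusters in the same way. So with positive probability $x$ is a trifurcation point: removing it splits its cluster into parts of which at least three are infinite.

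The number of trifurcation points in a box $\Lambda$ is at most the number of edges of $\mathbf G$ leaving $\Lambda$ [4]. The latter has mean $o(|\Lambda|)$ because $\Delta<\infty$. This contradicts translation invariance. $\square$

For $t\in\mathcal T$ we apply this to $\mathcal T'=\mathcal T\cap[0,t)$ and use the ergodic theorem. If $\theta^{\mathcal T'}(t)>0$, then almost surely exactly one infinite cluster freezes at time $t$, and its density is $\theta^{\mathcal T'}(t)$. Otherwise none does.

### 4.2 A finite criterion

Let $B_n$ be the ball of radius $n$ about the origin in the graph metric of $\mathbf G$, and put
$$\pi_n(t,\alpha)=\mathbb P\big(0\text{ is non-interior in }\zeta^{B_n}_t\big).$$
Given $\mathbf G$, this is a probability for a finite Markov chain with rates 1 and $\alpha$. So $\pi_n$ is continuous on $[0,\infty)^2$. It is non-decreasing in $t$, and $\pi_n\downarrow\theta$ as $n\to\infty$. In particular $\theta$ is right continuous.

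**Lemma 4.2.** *For all $n\geq1$ and $t\geq0$,*
$$\theta(t)\ge e^{-\alpha t}\pi_n(t,\alpha)-M_0n^{-\kappa}. \tag{4.1}$$
*More generally, if $u<t$ and $\mathcal T\subseteq[0,u]$ is finite, then*
$$\theta^{\mathcal T}(t)\ge e^{-\alpha t}\pi_n(t,\alpha)-M_0n^{-\kappa}-\mathbb P\big(B_{n+1}\text{ meets an infinite cluster of }\zeta_u\big). \tag{4.2}$$

*Proof.* With probability $\pi_n(t,\alpha)$ the origin has a root $y\in B_{n+1}\setminus B_n$ in $\zeta^{B_n}_t$. By Lemma 2.3(b), with conditional probability at least $e^{-\alpha t}$ this vertex does not freeze in a finite cluster of $\eta^{\mathcal T}$ by time $t$.

If $y$ freezes in an infinite cluster, then by Lemma 2.1 it lies in an infinite cluster of $\zeta_u$. Otherwise $y$ is warm at time $t$. By Lemma 2.3(a) it is then joined to the origin, whose cluster is therefore warm and has more than $n$ vertices.

Proposition 3.1 now gives (4.2). When $\mathcal T=\emptyset$ no infinite cluster freezes, and we get (4.1). $\square$

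### 4.3 The super-critical phase

Let $\mathcal A=\{\alpha>0:t_c<\infty\}$. Part (a) of Theorem 1.1 was noted in Section 2.1.

Since $\pi_n\ge\theta$, we have $\theta(t)>0$ if and only if the right side of (4.1) is positive for some $n$. This is an open condition on $(t,\alpha)$. Hence $\mathcal A$ is open, and for $\alpha\in\mathcal A$,
$$\lim_{u\downarrow t_c}\theta(u)=\theta(t_c)=0. \tag{4.3}$$

**Small $\alpha$.** Let $\gamma>0$ be the probability that the origin lies in an infinite component of $\mathbf G$. Choose $n$ with $M_0n^{-\kappa}<\gamma$. Since $\lim_{t\to\infty}\pi_n(t,0)\ge\gamma$, there is a $t$ for which the right side of (4.1) is positive at $\alpha=0$. By continuity it is positive for all small $\alpha$, so $\mathcal A$ contains an interval $(0,\alpha_0)$.

**Large $\alpha$.** In $\zeta^{B_n}$, keep only those edges whose opening joined two distinct clusters, at least one of which was interior. These edges form a forest, each tree of which has at most one vertex outside $B_n$.

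If the origin receives a root, then the forest joins it to that root by a unique path. Let $0=v_0,v_1,\dots,v_n$ be the start of this path, and put $\tau_i=X_{v_{i-1}v_i}$. At each time $s$, the vertices $v_{i-1}$ with $\tau_i>s$ lie in distinct warm interior clusters.

Fix a path and condition on the edge times. While this last property holds, it is destroyed by freezing at rate $\alpha\,\#\{i:\tau_i>s\}$. So it holds at all times with probability at most $\exp(-\alpha\sum_i\tau_i)$. Summing over paths,
$$\pi_n(t,\alpha)\le\Big(\Delta\int_0^\infty e^{-(1+\alpha)s}\,ds\Big)^n=\Big(\frac{\Delta}{1+\alpha}\Big)^n .$$
Thus $\mathcal A$ contains no $\alpha>\Delta-1$. Being open, it lies in $(0,\Delta-1)$.

### 4.4 Many infinite clusters

Let $\alpha\in\mathcal A$. The key point is that the process recovers from any amount of freezing which takes place close enough to $t_c$.

**Lemma 4.3 (Recovery).** *For every $t>t_c$ there is $u(t)\in(t_c,t)$ such that $\theta^{\mathcal T}(s)>0$ for all $s\ge t$ and all finite $\mathcal T\subseteq[0,u(t)]$.*

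*Proof.* Choose $n$ with $M_0n^{-\kappa}<e^{-\alpha t}\theta(t)$. The set $B_{n+1}$ is almost surely finite, so by (4.3) the last term in (4.2) tends to zero as $u\downarrow t_c$. Hence $\theta^{\mathcal T}(t)>0$ for all finite $\mathcal T\subseteq[0,u]$, once $u$ is close enough to $t_c$. After the last point of $\mathcal T$, the function $\theta^{\mathcal T}$ is non-decreasing. $\square$

We can now finish the proof of Theorem 1.1. By (4.3) and Lemma 2.1 there is no infinite cluster at time $t_c$. The Poisson process $\mathcal T$ has no point in some interval $(t_c,t_c+\varepsilon)$. Lemma 4.3, applied to $\mathcal T\cap[0,t_c]$, and ergodicity give an infinite cluster throughout that interval. This proves (b).

For (c), put $b_1=t$. For $j\ge1$, choose $a_j\in(t_c,b_j)$ and put $b_{j+1}=u(a_j)$. With positive probability, $\mathcal T\cap[0,t]$ consists of exactly one point in each of the disjoint intervals
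$$(a_k,b_k),\ \dots,\ (a_1,b_1).$$
The point in $(a_j,b_j)$ is then preceded only by points of $[0,u(a_j)]$. By Lemma 4.3 and Section 4.1, it freezes exactly one infinite cluster, and this cluster has positive density. This proves (c).

Finally, given $\mathcal T$ all these conclusions hold almost surely. Since $\mathcal T$ is independent of $\mathbf G$, they remain valid conditionally on almost every $\mathbf G$. $\square$

### 4.5 Proof of Theorem 1.2

These functions $p$ satisfy (1.1) with $c$ independent of $L$. So $M_0$ is independent of $L$ as well.

We use [8, Proposition 4.2]: for PCF on a tree, given that a vertex is warm at time $t$, its cluster has the law of a Bernoulli percolation cluster with parameter
$$\varphi(t)=\frac{1-e^{-(1+\alpha)t}}{1+\alpha}. \tag{4.4}$$
As $\alpha<\Delta-1$, we can fix $t$ with $\Delta\varphi(t)>1$. Let $\gamma>0$ be the survival probability of a branching process with Poisson offspring of mean $\Delta\varphi(t)$. Choose $n$ with $M_0n^{-\kappa}<e^{-2\alpha t}\gamma$.

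As $L\to\infty$ we have $\max_xp(x)\to0$. So the graph of edges meeting $B_n$ converges in law to the first $n+1$ generations of a Poisson Galton–Watson tree of mean $\Delta$. Comparing $\zeta^{B_n}$ with PCF on this finite tree by Lemma 2.1, we get
$$\liminf_{L\to\infty}\pi_n(t,\alpha)\ge e^{-\alpha t}\gamma .$$
Hence the right side of (4.1) is positive for all large $L$. $\square$

## 5 The final distribution – proof of Theorem 1.3

Finite clusters freeze at rate $\alpha$, so
$$\mathbb P(n\le|C|<\infty)=\alpha\int_0^\infty\mathbb P(0\text{ is warm at time }t,\ n\le|C_t|<\infty)\,dt. \tag{5.1}$$
Under (1.1) the integrand is at most $\min(M_0n^{-\kappa},e^{-\alpha t})$, and this proves (b).

For (a) we drop (1.1) and assume only that $t_c<\infty$. We work with $\zeta$, which agrees with PCF before $t_c$. We first show that the mean cluster size is infinite at $t_c$, by a finite-size argument in the spirit of Hammersley [6]. We then show that large clusters exist for long enough to freeze.

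### 5.1 The critical time

The variables *attached to* a finite set $A$ are the clocks and priorities in $A$, together with the edge times of all pairs meeting $A$. They determine the set $\partial A$ of vertices outside $A$ which have a $\mathbf G$-neighbour in $A$.

**Lemma 5.1.** *Given the variables attached to $A$, the probability that $A$ meets an infinite cluster of $\zeta_t$ is at most $e^{\alpha t}\big(|\partial A|+\Delta|A|\big)\theta(t)$.*

*Proof.* Condition on the variables attached to $A$. Form a second family of variables by resampling these and keeping all the others. The second family has the unconditioned law. Let $\partial'A$ be the boundary of $A$ in the second family.

Fix a finite $\Lambda\supseteq A$, and for $y\notin A$ put
$$\Lambda_y=\Lambda\setminus\big(A\cup\partial A\cup\partial'A\cup\{y\}\big).$$
Neither family has an edge from $\Lambda_y$ to $A$. So the roots in $\zeta^{\Lambda_y}$ are the same for both families, and no vertex outside $A$ has its root in $A$.

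Let $F_y$ be the event that either $y\notin\Lambda$, or in $\zeta_t^{\Lambda_y}$ some open edge joins a vertex with root $y$ to a vertex whose root is outside $\Lambda$.

Suppose that $A$ meets an infinite cluster of $\zeta_t$ for the first family. Then there is an open path from $\partial A$ to $\Lambda^c$ which avoids $A$. The sets $\Lambda_y$ with $y\in\partial A\cup\partial'A$ all coincide, and by Lemma 2.1 the path is open in the corresponding warm process. Following the roots along the path, we see that $F_y$ occurs for some $y\in\partial A\cup\partial'A$.

Now apply Lemma 2.3 to the second family, with $\Lambda_y$ in place of $\Lambda$ and $\eta=\zeta^\Lambda$. On $F_y$, if $y$ is warm in $\zeta_t^\Lambda$ then it is joined to $\Lambda^c$. Hence
$$\mathbb P(F_y)\le e^{\alpha t}\,\mathbb P\big(y\text{ is non-interior in }\zeta_t^\Lambda\big),$$
where the probability on the right is unconditioned and tends to $\theta(t)$ as $\Lambda\uparrow\mathbb Z^d$.

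The event $F_y$ does not depend on the resampled times of the pairs joining $y$ to $A$, so it is independent of $\{y\in\partial'A\}$. Also $\sum_y\mathbb P(y\in\partial'A)\le\Delta|A|$. The lemma follows from a union bound and dominated convergence. $\square$

**Proposition 5.2.** *Let $\chi(t)=\mathbb E[\,|C_t|;\ 0\text{ is warm in }\zeta_t]$. If $t_c<\infty$ then $\chi(t_c)=\infty$.*

*Proof.* Fix $t$ and explore as follows. Put $A_1=\{0\}$. Given $A_k$, stop if the origin is interior in $\zeta_t^{A_k}$. Otherwise add the root of the origin to $A_k$ to obtain $A_{k+1}$. Let $K_t\in\{1,2,\dots,\infty\}$ be the final size of the set.

The event $E_{A,y}$ that the exploration reaches $A$ and then adds $y$ is $\mathcal G_A$-measurable. By Lemma 2.3 with $\eta=\zeta$,
$$\mathbb P(E_{A,y})\le e^{\alpha t}\,\mathbb P(E_{A,y},\ y\in C_t,\ 0\text{ is warm in }\zeta_t).$$
For fixed $y$ the events $E_{A,y}$ are disjoint. Summing over $A$ and $y$ gives
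$$\mathbb EK_t\le1+e^{\alpha t}\chi(t). \tag{5.2}$$

Now let $t_c<t\le t_c+1$. If the origin is in an infinite cluster of $\zeta_t$, then $K_t=\infty$. The event $\{K_t\ge n,\ A_n=A\}$ is determined by the variables attached to $A$. So we may apply Lemma 5.1 and divide by $\theta(t)>0$ to get
$$e^{-\alpha t}\le\mathbb E\big[\,|\partial A_n|+\Delta n;\ K_t\ge n\big].$$

Each time a vertex is added, the pairs joining it to unexplored vertices are still unexamined. So the number $Z$ of new edges found satisfies $\mathbb E[e^Z\mid\text{past}]\le e^{2\Delta}$. Hence $\mathbb E[e^{|\partial A_n|};K_t\ge n]\le e^{2\Delta n}$, and the contribution of $\{|\partial A_n|>3\Delta n\}$ to the last display tends to zero, uniformly in $t$. Therefore
$$\mathbb P(K_t\ge n)\ge\frac{e^{-\alpha(t_c+1)}}{8\Delta n}$$
for all $n\ge n_0$, where $n_0$ does not depend on $t$.

For fixed $n$, the first $n$ steps of the exploration at time $t$ almost surely agree with those at time $t_c$ once $t$ is close enough to $t_c$. So the bound holds at $t_c$ too. Hence $\mathbb EK_{t_c}=\infty$, and (5.2) completes the proof. $\square$

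### 5.2 Time rescaling

Put $\theta_m(t)=\mathbb P(0\text{ is warm in }\zeta_t,\ |C_t|\ge m)$.

**Lemma 5.3.** *For $0<s<t_c$ we have $\theta_m(s)\ge(s/t_c)^{m-1}\theta_m(t_c)$.*

*Proof.* Let $s<t<t_c$, so that all clusters at time $t$ are almost surely finite. Enumerate the trees with $m$ vertices in $\mathbb Z^d$ which contain the origin. Let $E_\Gamma$ be the event that the origin lies in a finite warm cluster at time $t$, and that $\Gamma$ is the first tree in the list which is open at time $t$.

Multiply the edge times on $\Gamma$ by $s/t$. By Lemma 2.2(a), this maps $E_\Gamma$ into $E_\Gamma\cap\{\Gamma\text{ is open at time }s\}$. The map has Jacobian $(s/t)^{m-1}$ and does not decrease the density of the edge times.

Summing over $\Gamma$ gives $\theta_m(s)\ge(s/t)^{m-1}\theta_m(t)$. Almost surely no edge opens at $t_c$ exactly, so $\liminf_{t\uparrow t_c}\theta_m(t)\ge\theta_m(t_c)$. The lemma follows. $\square$

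Restricting the integral in (5.1) to $[0,t_c)$ and using Lemma 5.3, we get
$$\mathbb P(m\le|C|<\infty)\ge\frac{\alpha t_c}{m}\,\theta_m(t_c).$$
Therefore, by Proposition 5.2,
$$\mathbb E\big[|C|^2;\,|C|<\infty\big]\ge\sum_{m\geq1}m\,\mathbb P(m\le|C|<\infty)\ge\alpha t_c\,\chi(t_c)=\infty .$$
This proves Theorem 1.3(a). $\square$

## 6 Proof of Proposition 1.4

Joining two vertices makes them freeze together, and this lowers the chance that at least one of them stays warm for long. We build a connection which is decided almost at once and is very sensitive to $\alpha$.

A *link* between two vertices, called its *junctions*, consists of $m$ paths of length two with distinct middle vertices. A *chain* consists of $\ell$ links in series. The graph $\mathbf H$ consists of two vertices $a$ and $b$ joined by $k$ internally disjoint chains, together with two pendant edges $aa'$ and $bb'$. Consider the increasing events
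$$J=\{a\text{ is connected to }b\},\qquad O=\{aa'\text{ or }bb'\text{ is open}\}.$$
On a finite graph the law of PCF does not depend on the priorities. We rank $a$ and $b$ first, then the other junctions, then all remaining vertices.

**The chains.** Let $\tau$ be the time at which a link would connect its junctions if they never froze. Each of its $m$ paths is complete by time $u$ with probability $(1+o(1))u^2$ as $u\to0$, independently of the others. So $\mathbb P(\sqrt m\,\tau>z)\to e^{-z^2}$ as $m\to\infty$, and $\mathbb P(\tau>u)\le e^{-c_\alpha mu^2}$ for $u\le1$, with $c_\alpha>0$.

Fix $\lambda>0$ and take $\ell=\lfloor2\lambda\sqrt{m/\pi}\rfloor$. For every $\alpha$, the times $\tau_1,\dots,\tau_\ell$ of the links in a chain then satisfy $\sum_i\tau_i\to\lambda$ and $\max_i\tau_i\to0$ in probability.

With probability tending to one, the clocks of $a,b,a',b'$ do not ring, and the pendant edges do not open, before all the link times have passed. A chain is then completed if and only if none of its junctions freezes first, and otherwise it is never completed.

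Until a junction freezes, the number of clusters of junctions in the chain which contain neither $a$ nor $b$ is $(\#\{i:\tau_i>s\}-1)_+$ at time $s$. So each chain is completed with probability tending to $e^{-\alpha\lambda}$. These events are independent in the limit, and hence
$$\mathbb P(J)\longrightarrow h(\alpha):=1-(1-e^{-\alpha\lambda})^k\qquad\text{as }m\to\infty .$$

**The pendant edges.** In the limit, $a$ and $b$ share one freezing time of law $\mathrm{Exp}(\alpha)$ on $J$, and have independent such times on $J^c$. If $a$ freezes at time $T$, then $aa'$ opens with probability $\varphi(T)$, where $\varphi$ is given by (4.4). For $T\sim\mathrm{Exp}(\alpha)$ put
$$w(\alpha)=1-\big(1-\mathbb E\varphi(T)\big)^2,\qquad v(\alpha)=\operatorname{Var}\varphi(T)>0 .$$
Then $\mathbb P(O\mid J^c)\to w(\alpha)$ and $\mathbb P(O\mid J)\to w(\alpha)-v(\alpha)$. Since $0<h(\alpha)<1$, the events $O$ and $J$ are strictly negatively correlated for large $m$. So the FKG inequality fails.

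Moreover $\mu_{\mathbf H,\alpha}(O)\to w(\alpha)-h(\alpha)v(\alpha)$. By continuity we may choose $\alpha<1<\beta$ with $w(\alpha)-v(\alpha)<w(\beta)$. Take $k=\lceil e^\lambda\rceil$, so that $h(\alpha)\to1$ and $h(\beta)\to0$ as $\lambda\to\infty$. Choosing first $\lambda$ and then $m$ large gives $\mu_{\mathbf H,\alpha}(O)<\mu_{\mathbf H,\beta}(O)$. $\square$
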